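\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\heading}[1]{\par\medskip\noindent\emph{#1.}\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
Bray and Jauregui showed that the Hawking mass of a time flat surface has nonnegative first variation in every outward-spacelike, uniformly area expanding direction. We prove a global version of this result. In spacetimes close to Schwarzschild, and far out in any asymptotically flat spacetime of positive mass, every nearly round time flat sphere starts a uniformly area expanding flow of time flat spheres that exists for all time. The Hawking mass converges along this flow to the ADM mass. Under the dominant energy condition we obtain the sharp inequality $m_H\le m_{ADM}$, with an exact remainder and a characterization of equality. We also prove, in all dimensions, their conjecture that a closed connected time flat surface in a complete spacelike hypersurface of Minkowski space lies in a hyperplane.
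\end{abstract}

\title[Global time flat flows]{Global time flat flows and the limit of the spacetime Hawking mass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

One expects the total mass of a spacetime $N$ to bound the quasi-local mass of suitable closed spacelike surfaces $\Sigma\subset N$. For the Hawking mass
\[
m_H(\Sigma)=\sqrt{\frac{|\Sigma|}{16\pi}}\left(1-\frac1{16\pi}\int_\Sigma\langle\vec H,\vec H\rangle\,dA\right),
\]
Huisken and Ilmanen \cite{HI} proved such a bound for connected, outward-minimizing surfaces in a time-symmetric slice of nonnegative scalar curvature. Their proof needs a monotonicity formula for inverse mean curvature flow, a global existence theorem, and control of the mass at infinity.

The first ingredient has a spacetime version. Suppose the mean curvature vector $\vec H$ is spacelike. A flow $\Sigma_\lambda$ is \emph{uniformly area expanding} if its normal velocity has the form
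\[
\vec\xi=|\vec H|^{-1}(\nu_H+\beta\nu_H^\perp),\qquad \nu_H=-\vec H/|\vec H|.
\]
It is spacelike when $|\beta|<1$. Following work of Frauendiener \cite{Fr}, Malec--Mars--Simon \cite{MMS} and Bray--Hayward--Mars--Simon \cite{BHMS}, Bray and Jauregui \cite[Theorem 1.1]{BJ} proved that an outward-spacelike flow of this kind satisfies
\begin{equation}\label{BJformula}
\frac{d m_H}{d\lambda}=\sqrt{\frac{|\Sigma_\lambda|}{(16\pi)^3}}\left\{4\pi(2-\chi(\Sigma_\lambda))+\int_{\Sigma_\lambda}(\mathcal Q+2\beta\dv\alpha_H)\,dA\right\},
\end{equation}
where
\begin{align*}
\mathcal Q={}&2G(-\vec H^\perp,\vec\xi^\perp)+|\mathring\II_{\nu_H}|^2+2\beta\langle\mathring\II_{\nu_H},\mathring\II_{\nu_H^\perp}\rangle+|\mathring\II_{\nu_H^\perp}|^2\\
&+2\left(\big|\nabla\log|\vec H|\big|^2+2\beta\,\alpha_H(\nabla\log|\vec H|)+|\alpha_H|^2\right).
\end{align*}
Here $G$ is the Einstein tensor and $\alpha_H$ is the normal connection form of $\nu_H$; see section \ref{sec_setup} for the remaining notation. The dominant energy condition gives $\mathcal Q\ge0$. The mass is therefore nondecreasing at any connected surface that is \emph{time flat}, meaning that $\dv\alpha_H=0$. By a \emph{time flat flow} we will mean a uniformly area expanding flow of time flat surfaces.

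Bray and Jauregui asked in which spacetimes a given time flat surface starts such a flow with $m_H$ tending to the ADM mass, and suggested perturbations of Schwarzschild as candidates \cite[\S6]{BJ}. The problem is raised again in \cite{BJM}. To our knowledge, the time flat flows known so far all come from symmetry, and \cite{Wil} studies a simplified model numerically.

Several related results should be mentioned. Xu \cite{Xu} constructed spacetimes that carry global solutions of inverse mean curvature vector flow. Hirsch \cite{Hi} proved monotonicity for a system on initial data sets, with a partial existence theory. Pe\~nuela Diaz \cite{PD1,PD2} obtained monotonicity for critical surfaces of the Hawking mass and under an integral condition on the flow direction. Closest to our conclusion is the work of Ellithy \cite{El}. He solves a parabolic equation inward from infinity to obtain foliated hypersurfaces to which \cite{HI} applies, and so bounds the Hawking mass of the leaves. There the leaves are produced by the construction and cannot be prescribed. Finally, the spacetime Penrose inequality announced in \cite{OA} concerns trapped boundaries, whereas our surfaces are untrapped.

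Our main theorem supplies the two missing ingredients near Schwarzschild. Fix $q\in(\frac12,1)$ and $\kappa\in(0,\frac12)$. Let $\eta$ be the Minkowski metric in coordinates $(t,x)$, let $r=|x|$, and let
\[
g_m=-(1-\tfrac{2m}r)\,dt^2+(1-\tfrac{2m}r)^{-1}dr^2+r^2g_{S^2}.
\]
Suppose $0<2m\le(1-2\kappa)R$, and put $\epsilon=\delta\sqrt{m/R}$. We call $N$ \emph{$\delta$-close to Schwarzschild beyond $R$} if it contains a chart $\{r>(1-\kappa)R,\ |t|<\kappa r\}$ in which the ADM energy-momentum is $(m,0)$ and the metric is $g_m+h$, with
\begin{equation}\label{close}
|\partial^jh|\le\epsilon\,(R/r)^{q}\,r^{-j},\qquad|\partial^jG|\le\epsilon^2(R/r)^{2q}\,r^{-2-j}\qquad(j\le20).
\end{equation}
For $v\in\R^3$, let $B_v$ be the Lorentz boost obtained by exponentiating $(t,x)\mapsto(v\cdot x,tv)$. We call a smooth sphere \emph{$A$-round}, with \emph{radial profile} $\rho$, if it has a parametrization
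\[
S^2\ni\omega\mapsto R\,B_v\big(\tau(\omega),(1+\rho(\omega))\,\omega\big)
\]
with $\|\rho\|_{C^{6,1/2}}\le A\epsilon$, $\|\tau\|_{C^{6,1/2}}\le A\epsilon$ and $|v|\le A\delta$.

\begin{theorem}\label{main}
There are $A\ge1$ and $\delta>0$, depending only on $q$ and $\kappa$, such that the following holds whenever $N$ is $\delta$-close to Schwarzschild beyond $R$.
\begin{enumerate}
\item[(a)] Every smooth $\rho$ with $\|\rho\|_{C^{6,1/2}}\le\epsilon$ is the radial profile of an $A$-round time flat sphere.
\item[(b)] Every $A$-round time flat sphere $\Sigma$ starts an outward-spacelike time flat flow $\{\Sigma_\lambda\}_{0\le\lambda<\infty}$. The flow is smooth for $\lambda>0$ and continuous in $C^6$ at $\lambda=0$. Moreover $m_H(\Sigma_\lambda)\to m$ as $\lambda\to\infty$, and
\begin{equation}\label{remainder}
m-m_H(\Sigma)=\int_0^\infty\sqrt{\frac{|\Sigma_\lambda|}{(16\pi)^3}}\int_{\Sigma_\lambda}\mathcal Q\,dA\,d\lambda .
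\end{equation}
\item[(c)] If $N$ satisfies the dominant energy condition, then $m_H(\Sigma)\le m$. Equality holds if and only if the hypersurface swept out for $\lambda>0$ has the metric and second fundamental form of a spherically symmetric hypersurface in the Schwarzschild spacetime of mass $m$, with the $\Sigma_\lambda$ as its symmetry spheres.
\end{enumerate}
\end{theorem}

Any radius $R>2m$ is allowed, for a suitable $\kappa$. Part (c) fails if time flatness is dropped, even in Schwarzschild itself (Example \ref{example}). Since $R^{-q}=o(\sqrt{m/R})$ as $R\to\infty$, the closeness hypothesis is automatic at large distances:

\begin{corollary}
Suppose $N$ contains a chart $\{r>R_0,\ |t|<\kappa r\}$ in which $\partial^j(g-\eta)=O(r^{-q-j})$ and $\partial^jG=O(r^{-2-2q-j})$ for $j\le20$, and the ADM energy-momentum is $(m,0)$ with $m>0$. Then the conclusions of Theorem \ref{main} hold for every sufficiently large $R$.
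\end{corollary}

Our second theorem treats Minkowski space and needs no smallness assumption. It proves the conjecture of \cite[\S5]{BJ}.

\begin{theorem}\label{flat}
Let $n\ge2$. Let $\Sigma^{n-1}\subset\R^{n,1}$ be a closed connected submanifold with spacelike mean curvature vector, contained in a complete spacelike hypersurface, and let $X$ be its position vector. Then either $\Sigma$ lies in a spacelike hyperplane, or
\[
\int_\Sigma(\dv\alpha_H)\,X\,dA
\]
is future-timelike. In particular, a time flat $\Sigma$ lies in a spacelike hyperplane. If in addition $n=3$, then $m_H(\Sigma)\le0$, with equality only for round spheres.
\end{theorem}

The case of time flat curves is due to Bray and Jauregui \cite{BJ2}. Chen, Wang and Wang \cite{CWW} proved infinitesimal rigidity in all dimensions, and global rigidity in special cases, including spheres in $\R^{3,1}$ that are axially symmetric or have $\alpha_H=0$.

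The picture behind Theorem \ref{main} is as follows. Time flatness is a fourth order elliptic equation for the time coordinate of the surface, and uniform expansion is then a parabolic equation for its radial coordinate. The elliptic equation degenerates at infinity, because boosts preserve time flatness in Minkowski space. A positive mass breaks this symmetry, but only to order $m/r$, which is smaller than the perturbation $h$. We overcome this by treating the boost as a separate unknown. The part of the equation that determines it is, to leading order, the ADM momentum measured in the frame of the surface. Thus time flatness steers the flow into the rest frame of $N$. A similar mechanism selects the observer in Chen--Wang--Yau's solution of the optimal embedding equation \cite{CWY}, and the mass plays an analogous role for translations in the work of Huisken--Yau \cite{HY}.

\heading{Outline}
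Section \ref{sec_setup} fixes notation and writes the flow in a moving frame. Section \ref{sec_lin} studies the linearized equations, and section \ref{sec_exist} constructs the flow. In section \ref{sec_limit} we compute the limit of the Hawking mass and finish the proof of Theorem \ref{main}. Section \ref{sec_flat}, which uses only the first paragraph of section \ref{sec_setup}, proves Theorem \ref{flat}. Section \ref{sec_disc} describes what remains open. Some computations are collected in the appendix.

\section{Setup}\label{sec_setup}

\heading{Normal frames}
We use the conventions of \cite{BJ}. The second fundamental form $\vec\II(Y,Z)$ is the normal part of $\nabla_YZ$, and $\vec H$ is its trace. For a normal vector $e$ we write $\II_e=-\langle\vec\II,e\rangle$, and a ring denotes the trace-free part. If $\nu$ is an outward-spacelike unit normal, then $\nu^\perp$ is the future unit normal orthogonal to it. The map $\perp$ is the linear map exchanging the two. Put $\alpha_\nu=\langle\nabla\nu,\nu^\perp\rangle$ and $\alpha_H=\alpha_{\nu_H}$. Then
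\begin{equation}\label{gauge}
\bar\nu=\cosh\theta\,\nu+\sinh\theta\,\nu^\perp\quad\Longrightarrow\quad\alpha_{\bar\nu}=\alpha_\nu-d\theta .
\end{equation}
Suppose $\Sigma$ lies in a spacelike hypersurface $M$ with future unit normal $\vec n$ and second fundamental form $k=\langle\nabla\vec n,\cdot\rangle$. If $\nu$ is the outward normal of $\Sigma$ in $M$ and $H$ is the corresponding mean curvature, then
\begin{equation}\label{slice}
-\vec H=H\nu-(\tr_\Sigma k)\,\vec n,\qquad\alpha_\nu=-k(\nu,\cdot)|_{T\Sigma}.
\end{equation}

\heading{Normalizations}
On the unit sphere $S^2$, let $\|\cdot\|_j$ be the $C^{j,1/2}$ norm. Let $\Pi_l$ be the projection onto spherical harmonics of degree $l$, and define $\Pi_{\le l}$ and $\Pi_{\ge l}$ accordingly. Constants $C\ge1$ depend only on $q$ and $\kappa$, and constants $C_\Lambda$ may also depend on a radius $\Lambda$ introduced below.

By scaling we take $R=1$, so that $m\le\frac12-\kappa$ and $\epsilon=\delta\sqrt m$. For $s\ge0$ set
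\[
\mu=me^{-s},\qquad\sigma=\epsilon e^{-qs}.
\]
These are the sizes of the mass term and of $h$ at radius $e^s$. Since $\frac12<q<1$,
\begin{equation}\label{sizes}
\delta\mu\le\sigma\le\delta\sqrt\mu\le\delta .
\end{equation}

\heading{The moving frame}
For $u=(\rho,\tau)$ let $X_u(\omega)=(\tau,(1+\rho)\omega)$. We look for the flow in the form
\[
\Phi_s=e^sB_{v(s)}X_{u(s)},
\]
and write a prime for $\partial_s$. Define two scale-invariant functions on $S^2$:
\[
\cF=(\dv\alpha_H)\frac{dA}{d\omega},\qquad\cE=-\langle\partial_s\Phi_s,\vec H\rangle .
\]
Note that $\Pi_0\cF=0$ always. We will solve
\begin{equation}\label{system}
\Pi_{\ge1}\cE=0,\qquad\Pi_{\ge1}\cF=0 .
\end{equation}
The first equation says that $\cE$ depends only on $s$. If $\cE>0$, a solution is therefore a time flat flow in the parameter $\lambda=\int_0^s\cE\,ds$, once the tangential velocity is removed by diffeomorphisms of $S^2$.

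Pull the metric back by the linear map $e^sB_v$ and multiply it by $e^{-2s}$. The surface becomes $X_u$, which lies in $U=\{|t|\le\kappa/4,\ |r-1|\le\kappa/4\}$ when $u$ is small. The metric becomes
\[
B_v^*g_\mu+h_{s,v},\qquad h_{s,v}=e^{-2s}(e^sB_v)^*h .
\]
The velocity becomes
\begin{equation}\label{velocity}
X_u+(\tau',\rho'\omega)+\Theta X_u,\qquad\Theta=B_v^{-1}\,dB_v(v')\in\mathfrak{so}(3,1).
\end{equation}
For small $|v|$, (\ref{close}) gives
\begin{equation}\label{hbound}
\|\partial^a_{(s,v)}h_{s,v}\|_{C^{15}(U)}\le C\sigma\qquad(|a|\le3).
\end{equation}

We may now regard $\cF$ and $\cE$ as functions of the independent variables
\[
\mu\in[0,\tfrac12-\kappa],\qquad y=(u,u',\mathsf h),\qquad w=(v,v'),
\]
where the tensor $\mathsf h\in C^{15}(U)$ takes the place of $h_{s,v}$. The value of $\cF$ at $\omega$ is a smooth function of $\omega,\mu,v$, the $4$-jet of $u$, and the $3$-jet of $\mathsf h$ at $X_u(\omega)$. Hence, for $j=4$ and $j=6$, $\cF$ is a $C^5$ map with values in $C^{j-4,1/2}$ when $u$ ranges in $C^{j,1/2}$. Similarly, $\cE$ involves only the $2$-jet of $u$ and the $1$-jet of $\mathsf h$. It is a $C^5$ map into $C^{4,1/2}$ when $u\in C^{6,1/2}$ and $u'\in C^{4,1/2}$. All these derivatives are bounded by $C$ on a fixed neighborhood of $(y,w)=0$.

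\section{The linearized equations}\label{sec_lin}

The first two lemmas are proved in the appendix. Here and in the next section, $\Delta$ is the Laplacian of the unit sphere.

\begin{lemma}\label{lin}
At $(y,w)=0$ we have $\cF=0$ and $\cE=2$. The differentials there, in the variables other than $\mu$ and $\mathsf h$, are
\[
D\cF=L_\mu(\tau+v\cdot\omega),\qquad D\cE=2\rho'-\frac{\Delta\rho}{1-2\mu},
\]
where $L_\mu=\frac12\Delta(\Delta+2-6\mu)$. When $\mu=0$, the map $\cF$ is independent of $w$, and $\cE=2$ whenever $y=0$.
\end{lemma}

The operator $L_\mu$ is uniformly invertible on harmonics of degree at least two. On harmonics of degree one it is multiplication by $6\mu$, which tends to zero along the flow. We therefore need finer information about $\Pi_1\cF$.

\heading{Flux integrals}
For a symmetric tensor $\mathsf h$, let $\dot k_{ij}=\frac12(\partial_t\mathsf h_{ij}-\partial_i\mathsf h_{tj}-\partial_j\mathsf h_{ti})$. Its ADM fluxes through the unit sphere in $\{t=0\}$ are
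\[
\mathbf E(\mathsf h)=\frac1{16\pi}\int(\partial_j\mathsf h_{ij}-\partial_i\mathsf h_{jj})\,\omega^i,\qquad\mathbf P_i(\mathsf h)=\frac1{8\pi}\int(\dot k_{ij}-\dot k_{ll}\delta_{ij})\,\omega^j .
\]
Let $W=1-\frac1{16\pi}\int\langle\vec H,\vec H\rangle\,dA$, regarded as a function of $(\mu,u,v,\mathsf h)$.

\begin{lemma}\label{fluxid}
At $\mu=0$ and $(y,w)=0$,
\[
\int_{S^2}\omega^i\,D_{\mathsf h}\cF(\mathsf h)\,d\omega=8\pi\mathbf P_i(\mathsf h),\qquad D_{\mathsf h}W(\mathsf h)=2\mathbf E(\mathsf h),\qquad D_uW=0 .
\]
\end{lemma}

The second identity is familiar from large sphere limits of the Hawking mass; compare \cite{FST}. The next lemma shows that the fluxes of $h_{s,v}$ are much smaller than (\ref{hbound}) suggests.

\begin{lemma}\label{flux}
For small $|v|$ and $|a|\le3$,
\[
\big|\partial^a_{(s,v)}(\mathbf E,\mathbf P)(h_{s,v})\big|\le C\sigma(\sigma+\mu).
\]
\end{lemma}

\begin{proof}
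Let $\dot G$ be the linearization of the Einstein tensor at $\eta$. We use the following standard fact \cite[\S20.2]{MTW}. For each constant vector $T$ there is a $2$-form $\mathbb U_T(\mathsf h)$, linear in $T$ and in $\partial\mathsf h$ and Lorentz covariant, such that $d\mathbb U_T(\mathsf h)$ is a fixed multiple of $*\dot G(\mathsf h)(T,\cdot)$. For $T=\partial_t,\partial_i$, its integrals over spheres in $\{t=0\}$ are fixed multiples of the ADM fluxes.

The metric $g_m$ is vacuum, and $g_m-\eta=O(m/r)$. Expanding the Einstein tensor of $g_m+h$ and using (\ref{close}), we get
\begin{equation}\label{Glin}
|\partial^j\dot G(h)|\le C\big(\epsilon^2r^{-2q}+\epsilon m\,r^{-1-q}\big)r^{-2-j}\qquad(j\le3).
\end{equation}
Since $g_m+h$ and $g_m$ have the same ADM energy-momentum, the integral of $\mathbb U_T(h)$ over $S_L=\{t=0,\ r=L\}$ tends to zero as $L\to\infty$. The spheres $B_{cv}S_L$, $0\le c\le1$, sweep out a $3$-chain of volume $O(L^3)$. By Stokes' theorem and (\ref{Glin}), the integrals over $S_L$ and $B_vS_L$ differ by $O(L^{1-2q})$. So the integral over $B_vS_L$ also tends to zero.

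The tensor $h_{s,v}$ is defined along all of $\{t=0,\ r\ge1\}$, and we have just shown that its fluxes vanish at infinity. By Stokes' theorem again, each component of $(\mathbf E,\mathbf P)(h_{s,v})$ is a fixed multiple of a component of
\[
\int_{\{t=0,\,r\ge1\}}\big((e^sB_v)^*\dot G(h)\big)(\partial_t,\cdot)\,dx .
\]
By (\ref{Glin}), the integrand and its first three derivatives in $(s,v)$ are bounded by $C\sigma(\sigma+\mu)r^{-2-2q}$. This is integrable because $q>\frac12$.
\end{proof}

\heading{A parabolic estimate}
Let $\cY^j$ be the Banach space of continuous functions on $[0,\infty)\times S^2$ for which $\sup_s\|f(s)\|_j$ is finite. Let $\cZ^j=\{f\in\cY^{j+2}:f'\in\cY^j\}$, with the natural norm.

\begin{lemma}\label{heat}
Suppose $f\in\cY^4$ and $\phi_0\in C^{6,1/2}$ have zero spherical means. Then the problem
\[
2\phi'-2q\phi-\frac{\Delta\phi}{1-2\mu}=f,\qquad\phi(0)=\phi_0
\]
has a unique solution in $\cZ^4$, and $\|\phi\|_{\cZ^4}\le C(\|\phi_0\|_6+\|f\|_{\cY^4})$.
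\end{lemma}

\begin{proof}
We have $1\le(1-2\mu)^{-1}\le(2\kappa)^{-1}$. On any interval of length one, an integrating factor and a change of time therefore reduce the problem to the heat equation, with uniform constants.

For the heat equation on a bounded interval, the Duhamel integral is bounded in $C^{6,1/2}$ by $C\sup_s\|f(s)\|_4$. This is the Schauder estimate with H\"older continuity in space only \cite[\S\S4.3, 5.1]{Lu}. It follows from the bounds
\[
\|e^{t\Delta}f\|_{C^6}\le Ct^{-3/4}\|f\|_4,\qquad\|e^{t\Delta}f\|_{C^7}\le Ct^{-5/4}\|f\|_4
\]
by splitting the integral at $t=d^2$ when comparing points at distance $d$. This gives existence, uniqueness, and the estimate on $[0,1]$.

The solution has zero mean, and the first nonzero eigenvalue of $-\Delta$ is $2$. Hence
\[
2\tfrac{d}{ds}\|\phi\|_{L^2}\le-2(1-q)\|\phi\|_{L^2}+\|f\|_{L^2},
\]
which bounds $\|\phi(s)\|_{L^2}$ uniformly in $s$. For $s\ge1$, apply Duhamel's formula on $[s-1,s]$. The homogeneous part is bounded in $C^{6,1/2}$ by $C\|\phi(s-1)\|_{L^2}$, and the other part by the Schauder estimate. The equation then bounds $\phi'$.
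\end{proof}

\section{Existence of the flow}\label{sec_exist}

We normalize the unknowns by writing
\[
u=\sigma\hat u,\qquad v=\delta\hat v,\qquad z=(\hat\rho,\hat\tau,\hat v),
\]
and measure $z$ by the largest of the norms of its components. Thus a sphere is $A$-round exactly when it is given at $s=0$ by some smooth $z$ with $\|z\|_6\le A$.

\begin{proposition}\label{normal}
Fix $\Lambda\ge1$ and let $\delta$ be sufficiently small. For $\|z\|_6\le\Lambda$ and $\|z'\|_4\le\Lambda$, the equations $\Pi_{\ge1}\cE=0$, $\Pi_{\ge2}\cF=0$ and $\Pi_1\cF=0$ are respectively equivalent to
\begin{align}
\Pi_{\ge1}\Big(2\hat\rho'-2q\hat\rho-\frac{\Delta\hat\rho}{1-2\mu}\Big)&=f_1(s)+\delta\,Q_1(s,z,z'),\label{I}\\
L_\mu\Pi_{\ge2}\hat\tau&=f_2(s)+\delta\,Q_2(s,z),\label{II}\\
\hat v\cdot\omega+\frac\sigma\delta\,\Pi_1\hat\tau&=f_3(s)+\delta\,Q_3(s,z).\label{III}
\end{align}
Each right side lies in the range of the corresponding projection, and $\|f_i\|_4+\|f_i'\|_4\le C$. The $Q_i$ and their derivatives of order at most two are bounded by $C_\Lambda$, uniformly in $s$, as maps between the following spaces:
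\begin{itemize}
\item for $Q_1$, from $(z,z')$ in the ball of $C^{6,1/2}\times C^{4,1/2}$ to $C^{4,1/2}$;
\item for $Q_2$ and $Q_3$, from $z$ in the ball of $C^{j,1/2}$ to $C^{j-4,1/2}$, for both $j=4$ and $j=6$.
\end{itemize}
\end{proposition}

\begin{proof}
In this proof $O(1)$ denotes a map satisfying the bounds asserted for the $Q_i$.

\heading{The remainders}
Let $\cR_\cF$ and $\cR_\cE$ be the remainders in the first order Taylor expansions of $\cF$ and $\cE$ at $(y,w)=0$, for fixed $\mu$. Write each as its value at $\mu=0$ plus $\mu$ times an average of its $\mu$-derivative. By Lemma \ref{lin}, at $\mu=0$ the remainder $\cR_\cF$ is independent of $w$, and $\cR_\cE$ vanishes when $y=0$. Taylor's formula then gives
\begin{equation}\label{taylor}
\begin{aligned}
\cR_\cF&=\mathcal B_1[y,y]+\mu\,\mathcal B_2[(y,w),(y,w)],\\
\cR_\cE&=\mathcal B_3[y,(y,w)]+\mu\,\mathcal B_4[(y,w),(y,w)].
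\end{aligned}
\end{equation}
The $\mathcal B_i$ are bilinear maps that depend on $(\mu,y,w)$ and are bounded by $C$ together with two derivatives.

By (\ref{hbound}) we have $y=\sigma O(1)$, and clearly $w=\delta O(1)$. The ratios $\sigma/\delta$, $\delta\mu/\sigma$ and $\sigma^2/(\delta^2\mu)$ are at most one by (\ref{sizes}). They are exponentials in $s$ with rates of size at most one, so their derivatives are also at most one in size. Therefore
\[
\cR_\cF=\mu\delta^2\,O(1)=\sigma\delta\,O(1),\qquad\cR_\cE=\sigma\delta\,O(1).
\]

\heading{The terms linear in $h$}
By (\ref{hbound}), the terms $D_{\mathsf h}\cE(h_{s,v})$ and $D_{\mathsf h}\cF(h_{s,v})$ are bounded by $C\sigma$ together with three derivatives in $(s,v)$. For the degree one part
\[
\ell(s,v)=\Pi_1D_{\mathsf h}\cF(h_{s,v})
\]
there is a better bound. Replacing $D_{\mathsf h}\cF$ by its value at $\mu=0$ costs at most $C\mu\sigma$. Lemmas \ref{fluxid} and \ref{flux} then give
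\begin{equation}\label{ell}
|\partial^a_{(s,v)}\ell|\le C\sigma(\sigma+\mu)\le C\delta\mu\qquad(|a|\le3).
\end{equation}
Since $v=\delta\hat v$, each of these terms differs from its value at $v=0$ by its own bound times $\delta\,O(1)$.

\heading{Conclusion}
Divide $\Pi_{\ge1}\cE$ and $\Pi_{\ge2}\cF$ by $\sigma$, and divide $\Pi_1\cF$ by $6\mu\delta$. Lemma \ref{lin} gives the left sides of (\ref{I})--(\ref{III}). The terms linear in $h_{s,0}$ give the $f_i$, and everything else is $\delta\,O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a) and of existence in (b)]
We choose $A$ first, then $\Lambda\ge A$, and finally $\delta$.

\heading{The initial surface}
Set $s=0$, and prescribe $\hat\rho$ and $\Pi_{\le1}\hat\tau$ with norms at most $CA$. Solving (\ref{II}) for $\Pi_{\ge2}\hat\tau$ and (\ref{III}) for $\hat v$ gives a fixed point problem for $(\hat\tau,\hat v)$. On the ball of radius $\Lambda$ its Lipschitz constant is at most $\delta C_\Lambda<1$, so it has at most one solution there.

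If $\|\hat\rho\|_6\le1$ and $\Pi_{\le1}\hat\tau=0$, the map takes values of norm at most $C+\delta C_\Lambda\le C+1$. Let $A=C+1$ with this constant. The contraction principle then gives a time flat sphere with $\|z\|_6\le A$. Its smoothness is shown below, and this proves (a).

\heading{The evolution}
Let $z_0$ describe a given $A$-round time flat sphere $\Sigma$. We supplement (\ref{I})--(\ref{III}) with
\begin{equation}\label{side}
\hat\rho(0)=\hat\rho_0,\qquad\Pi_0\hat\rho(s)=\Pi_0\hat\rho_0,\qquad\Pi_{\le1}\hat\tau(s)=\Pi_{\le1}\hat\tau_0 .
\end{equation}
Let $\mathcal K$ be the closed ball of radius $\Lambda$ in $\cZ^4\times\cZ^4\times C^1_b([0,\infty),\R^3)$. For $z\in\mathcal K$, insert $z$ into the right sides of (\ref{I})--(\ref{III}), and let $\mathcal Tz$ solve the resulting linear equations together with (\ref{side}).

By Proposition \ref{normal}, $z\mapsto Q_1$ is bounded and Lipschitz from $\mathcal K$ to $\cY^4$. The maps $z\mapsto Q_2$ and $z\mapsto Q_3$ are bounded and Lipschitz from $\mathcal K$ to $\cZ^0$. To see this, use the case $j=6$ for $Q_i$ itself, and the case $j=4$ for its derivative $\partial_sQ_i+D_zQ_i\,z'$. All the constants are at most $C_\Lambda$.

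Lemma \ref{heat} solves (\ref{I}). On harmonics of degree at least two, elliptic Schauder theory shows that $L_\mu^{-1}$ and its $\mu$-derivative are uniformly bounded from $C^{j-4,1/2}$ to $C^{j,1/2}$. Hence $L_\mu^{-1}$ maps such functions in $\cZ^0$ boundedly into $\cZ^4$, which solves (\ref{II}). Equation (\ref{III}) gives $\hat v$ explicitly. Altogether,
\[
\|\mathcal Tz\|\le CA+\delta C_\Lambda,\qquad\|\mathcal Tz-\mathcal T\tilde z\|\le\delta C_\Lambda\|z-\tilde z\| .
\]
Take $\Lambda=4CA$ and $\delta C_\Lambda\le\frac12$. Then $\mathcal T$ has a fixed point $z$, and $\|z\|\le\Lambda/2$. Both $z(0)$ and $z_0$ solve (\ref{II}) and (\ref{III}) at $s=0$, with the same $\hat\rho$ and $\Pi_{\le1}\hat\tau$. By the uniqueness above, $z(0)=z_0$.

We have solved (\ref{system}) with initial surface $\Sigma$. In the moving frame, the surface, the metric and the velocity (\ref{velocity}) are within $C_\Lambda\delta$ of the unit sphere, $g_\mu$ and $\partial_r$. For small $\delta$ the surfaces are therefore embedded, $\vec H$ is spacelike, the normal velocity is outward-spacelike, and $1\le\cE\le3$. In particular $\lambda$ ranges over $[0,\infty)$. Continuity in $C^6$ follows by interpolation from $\hat u\in\cZ^4$.

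\heading{Smoothness}
We use Angenent's parameter trick \cite{An}. Restrict the fixed point problem to a finite interval $[0,S]$. For $c$ near $1$ and $O\in SO(3)$ near the identity, put
\[
z_{c,O}(s,\omega)=\big(\hat u(cs,O\omega),\,O^{-1}\hat v(cs)\big).
\]
This solves the problem obtained by rotating the metric and the initial data, evaluating the coefficients at $cs$, and replacing $\partial_s$ by $c^{-1}\partial_s$. Move the resulting small changes in the linear terms to the right side. Since the metric and $\Sigma$ are smooth, we obtain a family of contractions of the ball of radius $\Lambda$ that depends smoothly on $(c,O)$.

Because $\|z\|\le\Lambda/2$, the function $z_{c,O}$ lies in this ball, so it is the fixed point. It therefore depends smoothly on $(c,O)$, which shows that $z$ is smooth for $s>0$. The same argument at $s=0$, using only $O$, shows that the sphere in (a) is smooth.
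\end{proof}

\section{The limit of the Hawking mass}\label{sec_limit}

\begin{proof}[Completion of the proof of Theorem \ref{main}(b)]
We first show that the flow approaches the rest frame. The equation $\Pi_1\cF=0$ reads
\[
6\mu\,v\cdot\omega=-6\mu\,\Pi_1\tau-\ell(s,v)-\Pi_1\cR_\cF .
\]
The map $\cF$ does not involve $v'$. By (\ref{taylor}) and (\ref{ell}),
\[
|v|\le C_\Lambda(\sigma+\sigma^2/\mu)+C|v|^2 .
\]
The last term can be absorbed because $|v|\le\Lambda\delta$. Since $\sigma^2/\mu=\delta^2e^{(1-2q)s}$, we conclude that $v\to0$.

When $u=0$ and $\mathsf h=0$, the function $W$ vanishes for $\mu=0$ and equals $2\mu$ for $v=0$. So in that case $W=2\mu+O(\mu|v|)$. The differential of $W$ in $(u,\mathsf h)$ at $(u,\mathsf h)=0$ differs by $O(\mu)$ from its value at $\mu=0$, which is independent of $v$. Lemmas \ref{fluxid} and \ref{flux} now give, along the flow,
\[
W=2\mu+O(\mu|v|)+2\mathbf E(h_{s,v})+O\big(\sigma(\sigma+\mu)\big)=2\mu\,(1+o(1)).
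\]
The area is $4\pi e^{2s}(1+o(1))$. Therefore $m_H=e^s\mu\,(1+o(1))\to m$. Integrating (\ref{BJformula}), with $\chi=2$ and $\dv\alpha_H=0$, gives (\ref{remainder}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
The inequality follows from (\ref{remainder}), since $\mathcal Q\ge0$. Symmetry spheres in Schwarzschild have Hawking mass $m$, so it remains to show that equality forces the stated structure.

Suppose $m_H(\Sigma)=m$. Then $\mathcal Q=0$ and $m_H(\Sigma_\lambda)=m$ for all $\lambda>0$. Since $|\beta|<1$, each $\Sigma_\lambda$ is totally umbilic, with $\alpha_H=0$ and $|\vec H|$ constant. Also $G(-\vec H^\perp,\vec\xi^\perp)=0$. A bilinear form that is nonnegative on pairs of future vectors, and vanishes on one timelike pair, is zero. Hence $G=0$ along the flow.

Let $K$ be the Gauss curvature of $\Sigma_\lambda$, and put $\Psi=K-\frac14|\vec H|^2$ and $b=\beta/|\vec H|$. In the appendix we show that under these conditions
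\begin{align}
\partial_\lambda|\vec H|&=-\tfrac12|\vec H|+\Psi/|\vec H|,\label{evolH}\\
\partial_\lambda\alpha_H&=|\vec H|^{-1}\,d\big(\Delta_\Sigma b+(2K-3\Psi)\,b\big).\label{evolalpha}
\end{align}
By (\ref{evolH}), $\Psi$ and hence $K$ are constant on $\Sigma_\lambda$. So $\Sigma_\lambda$ is round, of radius $r=r_0e^{\lambda/2}$. The equation $m_H=m$ gives $\Psi=2m/r^3$ and $|\vec H|^2=4r^{-2}(1-2m/r)$.

By (\ref{evolalpha}), the function $\Delta_\Sigma b+r^{-2}(2-6m/r)\,b$ is constant on $\Sigma_\lambda$. As $m>0$, the coefficient of $b$ is less than the first nonzero eigenvalue $2/r^2$ of $-\Delta_\Sigma$. Thus $b$ is constant, and $\beta=\beta(\lambda)$.

The swept-out hypersurface now has metric
\[
(1-\beta^2)|\vec H|^{-2}d\lambda^2+r^2g_{S^2}.
\]
Let $\nu=\vec\xi/|\vec\xi|$. The restriction of $k$ to $\Sigma_\lambda$ is a multiple of the metric, determined by $\beta$ and $|\vec H|$. The mixed components of $k$ vanish by (\ref{gauge}) and (\ref{slice}). The $\nu$-component of the vacuum momentum constraint is
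\[
\nu(\tr_\Sigma k)+\tfrac12H\tr_\Sigma k-Hk(\nu,\nu)=0,
\]
and this determines $k(\nu,\nu)$ because $H>0$. So both tensors are determined by $m$, $r_0$ and the function $\beta(\lambda)$. They therefore agree with those of the hypersurface swept out in Schwarzschild by the symmetric flow with the same $r_0$ and $\beta(\lambda)$.
\end{proof}

\begin{example}\label{example}
In the metric $g_\mu$, consider the surface $\{r=1,\ t=\tau(\omega)\}$, and let $V=\sqrt{1-2\mu}$. Its induced metric is $g_{S^2}-V^2d\tau^2$. Up to terms of order at least three in $\tau$, the spacelike and timelike components of $\vec H$ are $-V(2+(1-3\mu)|\nabla\tau|^2)$ and $V\Delta\tau$. It follows that
\[
m_H=\mu+\frac{1-2\mu}{16\pi}\int_{S^2}\tau\,L_\mu\tau\,d\omega+O(\|\tau\|_{C^2}^4).
\]
For $\mu>0$ the integral is positive unless $\tau$ is constant. So there are spheres arbitrarily close to a symmetry sphere whose Hawking mass exceeds the ADM mass.
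\end{example}

\section{Time flat surfaces in Minkowski space}\label{sec_flat}

The infinitesimal rigidity theorem of \cite{CWW} applies Reilly's formula to a harmonic extension of the time variation, an idea also used in \cite{MTX}. Our proof is a nonlinear version of that argument, with a maximal hypersurface in place of the harmonic function.

We use the following case of a theorem of Bartnik and Simon \cite[Theorem 3.6]{BS}. Let $\Omega\subset\R^n$ be a bounded smooth domain, and let $f\in C^\infty(\overline\Omega)$ satisfy $\sup|Df|<1$. Then there is $\varphi\in C^{2,\alpha}(\overline\Omega)$, with $\sup|D\varphi|<1$ and $\varphi=f$ on $\partial\Omega$, whose graph has zero mean curvature in $\R^{n,1}$. No convexity of $\Omega$ is required. By Schauder theory, $\varphi\in C^\infty(\overline\Omega)$.

\begin{proof}[Proof of Theorem \ref{flat}]
A connected complete spacelike hypersurface is an entire graph over $\R^n$, since its projection does not decrease lengths and is therefore a covering. Hence $\Sigma$ projects to the boundary of a bounded smooth domain $\Omega$. By the theorem just quoted, $\Sigma$ bounds a compact spacelike graph $M$, smooth up to the boundary, with $\tr_Mk=0$. Let $\vec n$ be the future unit normal of $M$, and let $\nu$ be its outward unit conormal along $\Sigma$.

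\heading{The direction of $\vec H$}
Let $p\in\Sigma$ maximize $|x|^2$, and put $Y=(0,x(p))$. This is a spacelike normal to $\Sigma$ at $p$. The spatial part of $\nu$ points out of $\Omega$, so $\langle Y,\nu\rangle>0$. Since $\Delta_\Sigma X=\vec H$, at $p$ we have
\[
0\ge\tfrac12\Delta_\Sigma|x|^2=\sum_i|\nabla x^i|^2+\langle Y,\vec H\rangle,
\]
and so $\langle Y,\nu_H\rangle>0$. Thus $\nu$ and $\nu_H$ lie in the same component of the set of spacelike normals at $p$. By connectedness this is true everywhere. There is therefore a function $\theta$ on $\Sigma$ with
\[
\nu=\cosh\theta\,\nu_H+\sinh\theta\,\nu_H^\perp,\qquad\vec n=\sinh\theta\,\nu_H+\cosh\theta\,\nu_H^\perp .
\]
By (\ref{gauge}), (\ref{slice}) and $\tr_Mk=0$,
\begin{equation}\label{bdry}
k(\nu,\nu)=-\tr_\Sigma k=-|\vec H|\sinh\theta,\qquad k(\nu,\cdot)|_{T\Sigma}=d\theta-\alpha_H .
\end{equation}

\heading{An integral identity}
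Regard $\vec n$ as a map $M\to\R^{n,1}$. Its differential is $k$. The Codazzi equation and $\tr_Mk=0$ give the classical identity $\Delta_M\vec n=|k|^2\vec n$. By the divergence theorem and (\ref{bdry}),
\[
\int_M|k|^2\vec n\,dV=\int_\Sigma\partial_\nu\vec n\,dA=\int_\Sigma\big(-|\vec H|\sinh\theta\,\nu+\nabla\theta-\alpha_H^\sharp\big)\,dA,
\]
where tangent vectors are viewed as elements of $\R^{n,1}$. Integration by parts on $\Sigma$ gives
\[
\int_\Sigma\nabla\theta=-\int_\Sigma\theta\,\Delta_\Sigma X=\int_\Sigma\theta|\vec H|\,\nu_H,\qquad-\int_\Sigma\alpha_H^\sharp=\int_\Sigma(\dv\alpha_H)X .
\]
Combining these formulas, we find
\begin{equation}\label{reilly}
\int_\Sigma(\dv\alpha_H)X\,dA=\int_M|k|^2\vec n\,dV+\int_\Sigma|\vec H|\,Z\,dA,
\end{equation}
where
\[
Z=(\sinh\theta\cosh\theta-\theta)\,\nu_H+\sinh^2\!\theta\;\nu_H^\perp .
\]

\heading{Conclusion}
For $\theta\ne0$,
\[
\sinh^2\theta-|\sinh\theta\cosh\theta-\theta|=\tfrac12\big(e^{-2|\theta|}-1+2|\theta|\big)>0 .
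\]
So $Z$ is future-timelike where $\theta\ne0$, and it is zero elsewhere. The right side of (\ref{reilly}) is therefore future-timelike unless $k\equiv0$. If $k\equiv0$, then $\vec n$ is constant and $\Sigma$ lies in a spacelike hyperplane.

The last assertion of the theorem is Willmore's inequality $\int H^2dA\ge16\pi$ for closed surfaces in $\R^3$, together with its equality case.
\end{proof}

\section{Discussion: beyond nearly round spheres}\label{sec_disc}

Theorem \ref{main} is perturbative. The initial sphere must be close to round, and the constant $\delta$ is not uniform as $R$ approaches $2m$. We have not addressed weak solutions or jumps, which a general theory would need. We also do not claim that the flow is unique. The condition on $\Pi_0\hat\tau$ in (\ref{side}) is a choice of gauge, and it corresponds to the freedom to translate the surfaces in time noted in \cite[\S6]{BJ}.

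The two theorems support the same expectation from different sides. Theorem \ref{main} gives $m_H\le m_{ADM}$ for nearly round time flat spheres in spacetimes without symmetry. Theorem \ref{flat} gives it for connected time flat surfaces of any shape and genus in a complete spacelike hypersurface of Minkowski space. We do not know whether the inequality holds for all connected time flat surfaces with a suitable outward-minimizing property.

\section*{Appendix: Geometric computations}

\begin{proof}[Proof of Lemma \ref{lin}]
Let $V(r)=\sqrt{1-2\mu/r}$, and write $V$ for $V(1)$. Take $\mathsf h=0$. The reflection $t\mapsto-t$ is an isometry of $g_\mu$. It changes the signs of $\tau,\tau',v,v'$ and $\cF$, and it preserves $\cE$. Hence $\cF=0$ when $\tau=0$ and $v=0$, and $D\cE$ involves only $\rho$ and $\rho'$.

For the graph $r=1+\rho$ in $\{t=0\}$, to first order the mean curvature is $2V(r)/r-\Delta\rho/V$ and the normal speed is $(1+\rho+\rho')/V(r)$. Their product is $2+2\rho'-\Delta\rho/V^2$, as claimed.

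Next consider the graph $t=\tau(\omega)$ in $\{r=1\}$, with unit normal $\nu=V\partial_r$. To first order $\nu^\perp=V^{-1}\partial_t+V\nabla\tau$. For $Y\in TS^2$,
\[
\nabla_{Y+d\tau(Y)\partial_t}\,\nu=VY+\frac\mu V\,d\tau(Y)\,\partial_t ,
\]
so $\alpha_\nu=(1-3\mu)\,d\tau$ to first order. The Hessian of $t$ vanishes on vectors tangent to $\{r=1\}$, so $dt(\vec H)=\Delta_\Sigma\tau$. To first order, therefore,
\[
\vec H=-2V\nu+V(\Delta\tau)\,\nu^\perp .
\]
Thus $\nu_H$ is obtained from $\nu$ by a rotation through the angle $-\frac12\Delta\tau$. By (\ref{gauge}),
\[
\alpha_H=d\big((1-3\mu)\tau+\tfrac12\Delta\tau\big)
\]
to first order, and its divergence is $L_\mu\tau$. The dependence on $v$ follows from $B_vX_0=(v\cdot\omega,\omega)+O(|v|^2)$. For $\mu=0$ this is the linearization found in \cite{CWW}.

Finally, if $\mu=0$, then $B_v^*g_\mu=\eta$, so $\cF$ is independent of $w$. If also $y=0$, then $\vec H=-2X_0$, and (\ref{velocity}) gives $\cE=2\eta(X_0+\Theta X_0,X_0)=2$.
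\end{proof}

\begin{proof}[Proof of Lemma \ref{fluxid}]
Apply (\ref{slice}) to the slice $\{t=0\}$ of $\eta+\mathsf h$, whose second fundamental form is $\dot k$ to first order. Then $\nu_H$ makes the angle $-\frac12\tr_\Sigma\dot k$ with $\nu$, so to first order
\[
\alpha_H=-\dot k(\nu,\cdot)+\tfrac12\,d\tr_\Sigma\dot k .
\]
Using $\Delta\omega^i=-2\omega^i$ and $\partial_i=\nabla\omega^i+\omega^i\nu$, we get
\[
\int\omega^i\dv\alpha_H=\int\big(\dot k(\nu,\nabla\omega^i)-\omega^i\tr_\Sigma\dot k\big)=\int\big(\dot k(\nu,\partial_i)-\omega^i\,\dot k_{ll}\big)=8\pi\mathbf P_i .
\]

The term $(\tr_\Sigma k)^2$ does not contribute to $W$ at first order. Let $\psi$ be the trace of $\mathsf h$ over the coordinate spheres. Up to a divergence, the variation of $H$ is $\frac12\partial_r\psi-\mathsf h_{rr}$. The variation of $dA$ is $\frac12\psi\,dA$. Hence the variation of $\int H^2dA$ is
\[
-2\int(2\mathsf h_{rr}-\psi-\partial_r\psi).
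\]
The last integrand differs from that of $16\pi\mathbf E$ by a divergence, so $D_{\mathsf h}W=2\mathbf E$. Lastly, $D_\rho W=0$ because the round sphere minimizes $\int H^2dA$ in $\R^3$, and $D_\tau W=0$ by time reflection.
\end{proof}

\begin{proof}[Proof of (\ref{evolH}) and (\ref{evolalpha})]
Write $\nu=\nu_H$ and $\vec\xi=|\vec H|^{-1}\nu+b\nu^\perp$, and define $c$ by $\nabla^\perp_{\vec\xi}\nu=c\nu^\perp$. The frame $\nu,\nu^\perp$ is parallel in the normal bundle of each $\Sigma_\lambda$. The standard variation formula is
\[
\nabla^\perp_{\vec\xi}\vec H=\Delta^\perp\vec\xi+\sum_{i,j}\langle\vec\xi,\vec\II_{ij}\rangle\vec\II_{ij}+\sum_i\big(\mathrm{Rm}(\vec\xi,e_i)e_i\big)^{\mathrm{nor}} .
\]
By umbilicity the second term is $-\frac12\vec H$. The Ricci tensor vanishes along the flow, so the tangent and normal planes have the same sectional curvature. By the Gauss equation this curvature is $\Psi$, and the third term is $-\Psi\vec\xi$. The $\nu$-component of the formula is (\ref{evolH}). The $\nu^\perp$-component is
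\[
-|\vec H|\,c=\Delta_\Sigma b-\Psi b .
\]

Let $Y$ be a tangent field commuting with $\vec\xi$. Then $\nabla_Y\nu=\frac12|\vec H|Y$, $\nabla_Y\nu^\perp=0$ and $\langle\nabla_{\vec\xi}\nu^\perp,Y\rangle=Y(b)$. Differentiating $\alpha_H(Y)=\langle\nabla_Y\nu,\nu^\perp\rangle$ gives
\[
\partial_\lambda\alpha_H(Y)=\langle\mathrm{Rm}(\vec\xi,Y)\nu,\nu^\perp\rangle-Y(c)+\tfrac12|\vec H|\,Y(b).
\]
Since $\vec\II$ is parallel, the Codazzi equation shows that curvature components with exactly three tangential indices vanish. The vanishing of the Ricci tensor then gives the same for components with exactly one tangential index. So the curvature term is zero. Substituting for $c$ and using $\frac12|\vec H|^2=2K-2\Psi$ gives (\ref{evolalpha}).
\end{proof}

\end{document}
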